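\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}
\newcommand{\claim}[1]{\bigskip\noindent{\bf Claim #1.}\ }
\newcommand{\pfclaim}[1]{\bigskip\noindent{\bf Proof of Claim #1:} }

\begin{document}

\begin{center}
{\Large\bf Hamiltonian Cycles Leaving the Largest Possible\\[1mm] Connectivity in Dirac Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract:}
We prove that there is an absolute constant $C$ such that every graph $G$ of order $n\geq C\ell$ with $\delta(G)\geq\frac n2$ has $\ell$ edge-disjoint Hamiltonian cycles whose deletion leaves a graph of connectivity exactly $\min\{\kappa(G),\delta(G)-2\ell\}$. No choice of $\ell$ such cycles can leave more. Hasunuma showed that $k$-connectivity can be preserved when $n$ is at least about $6k$ for one cycle and about $2k\ell$ for $\ell$ cycles, and asked whether an order of $O(k+\ell)$ suffices. Our theorem answers this question and gives the exact threshold $2k+4\ell-1$ whenever $k\geq C\ell/2$. In particular, the threshold for one cycle is $2k+3$ for all large $k$. We also obtain the explicit bound $45(2k+\ell)$ for all $k\geq2$ and $\ell\geq 1$.

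\section{Introduction}

All graphs are finite and simple. We write $\kappa(G)$, $\delta(G)$ and $\Delta(G)$ for the connectivity, minimum degree and maximum degree of $G$. The neighborhood, closed neighborhood and degree of a vertex $v$ are $N_G(v)$, $N_G[v]$ and $\deg_G(v)$, and $N_G[S]=\bigcup_{v\in S}N_G[v]$. The subgraph induced by $S$ is $\langle S\rangle_G$ and has $e_G(S)$ edges, while $e_G(S,T)$ counts the edges between disjoint sets $S$ and $T$. A set $F$ of edges is identified with the graph it forms, so that $V(F)$, $\deg_F(v)$ and $\Delta(F)$ are defined. A {\it linear forest} is a union of vertex-disjoint paths. When $k$ is fixed, $F\subseteq E(G)$ is {\it removable} in $G$ if $G-F$ is $k$-connected.

The starting point for removable cycles is a theorem of Mader from 1974.

\begin{theorem}{\rm (Mader \cite{M74})}
If $G$ is $k$-connected and $\delta(G)\geq k+2$, then the edge set of some cycle of $G$ is removable.
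\end{theorem}

Sharp degree conditions have recently been found for removable trees by Clay and Jord\'an \cite{CJ} and for removable matchings by Chu \cite{Chu}.

A graph of order $n\geq3$ with minimum degree at least $\frac n2$ is a {\it Dirac graph}. Dirac \cite{D} proved in 1952 that these graphs are Hamiltonian, and in 1971 Nash-Williams found linearly many disjoint cycles in them.

\begin{theorem}{\rm (Nash-Williams \cite{N})}\label{NW}
A Dirac graph of order $n$ has at least $\lfloor\frac{5n}{224}\rfloor$ edge-disjoint Hamiltonian cycles.
\end{theorem}

For large $n$, Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} replaced this number by the optimal $\frac{n-2}{8}$. In 2023, Hasunuma brought the two subjects together.

\begin{theorem}{\rm (Hasunuma \cite{H})}\label{Has}
Let $G$ be a $k$-connected Dirac graph of order $n$, where $k\geq2$, and put $\eta=2\lceil\frac{k-2}{k}\rceil$. If $n\geq6k+12-\eta$, then $G$ has a removable Hamiltonian cycle. If $\ell\geq2$ and
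$$n\geq\max\left\{k\ell+\max\{k\ell,6\ell+2\}+3k+2\ell-6,\ 6k+20\ell-8-\eta,\ \tfrac{224\ell}{5}-10\right\},$$
then $G$ has $\ell$ edge-disjoint Hamiltonian cycles whose union is removable.
\end{theorem}

Hasunuma asked whether $O(k\ell)$ can be lowered to $O(k+\ell)$, and remarked that the tight bound on $n$ appears hard to find. Teng and Tian \cite{TT} proved an analogue for Hamiltonian paths with given ends when $\delta(G)\geq\frac{n+1}{2}$ and $n\geq6k+6$. They also treated spanning systems of up to $t\geq3$ paths, for which Yang \cite{Y} weakened the hypotheses to $\delta(G)\geq\frac{n+t}{2}$ and $n\geq\max\{6k+9-3t,2k+t+3\}$. To our knowledge, the coefficient $6$ has not been lowered for Dirac graphs. All of these proofs use that a small vertex cut leaves only two components, both of them large. This is no longer true when $k$ is close to $\delta(G)$.

Deleting $\ell$ edge-disjoint Hamiltonian cycles lowers every degree by $2\ell$, so the remaining connectivity is at most $\min\{\kappa(G),\delta(G)-2\ell\}$. Our main result is that this value is attained, however large $\kappa(G)$ may be.

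\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $\ell\geq1$, every Dirac graph $G$ of order $n\geq C\ell$ has edge-disjoint Hamiltonian cycles $H_1,\ldots,H_\ell$ with
$$\kappa\Bigl(G-\bigcup_{1\leq i\leq\ell}E(H_i)\Bigr)=\min\{\kappa(G),\ \delta(G)-2\ell\}.$$
\end{theorem}

Thus, for $n\geq C\ell$, a $k$-connected Dirac graph has $\ell$ edge-disjoint Hamiltonian cycles with removable union if and only if $\delta(G)\geq k+2\ell$. For $\ell=1$, the cycle in Mader's theorem can be taken to be Hamiltonian in every large Dirac graph.

For $k\geq2$ and $\ell\geq1$, let $f(k,\ell)$ be the least integer such that every $k$-connected Dirac graph of at least this order has $\ell$ edge-disjoint Hamiltonian cycles with removable union.

\begin{corollary}\label{cor}
We have $2k+4\ell-1\leq f(k,\ell)\leq\max\{2k+4\ell-1,\ C\ell\}$. In particular, $f(k,\ell)=2k+4\ell-1$ for $k\geq C\ell/2$.
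\end{corollary}

The constant $C$ is effective but very large, so Theorem \ref{Has} remains the better bound for small parameters. A separate short argument answers Hasunuma's question with moderate constants.

\begin{theorem}\label{explicit}
For all $k\geq2$ and $\ell\geq1$, we have $f(k,\ell)\leq45(2k+\ell)$.
\end{theorem}

Section 2 collects facts about critical edges. Section 3 shows that few of the usual switchings on a path can destroy $k$-connectivity. Theorem \ref{main} is proved in Section 4, and Corollary \ref{cor} and Theorem \ref{explicit} in Section 5. Section 6 lists two open problems.

\section{Critical Edges and Edge-Pairs}

In this section $R$ is a $k$-connected graph of order $n$, and $d=n-k$. Deleting an edge lowers the connectivity by at most one. Hence, for disjoint nonempty vertex sets $A$ and $B$,
\begin{equation}\label{mixed}
|A|+|B|\leq d+e_R(A,B).
\end{equation}
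A {\it split} is a pair $(A,B)$ of disjoint nonempty vertex sets, its {\it sides}, with $|A|+|B|=d+1$. An edge between the sides {\it crosses} the split. A graph on $V(R)$ is $k$-connected exactly when every split is crossed by one of its edges. An edge $e$ is {\it critical} if $R-e$ is not $k$-connected. Equivalently, $e$ is the only edge crossing some split, which we call a {\it split for $e$}.

Let $(A,B)$ be a split for $xy$ with $x\in A$. Only $k-1$ vertices lie outside $A\cup B$, so
\begin{equation}\label{nbhd}
|N_R[A]|\leq|A|+k,
\end{equation}
\begin{equation}\label{inner}
\begin{aligned}
|N_R(x)\cap A|&\geq\deg_R(x)-k,\\
|N_R(z)\cap A|&\geq\deg_R(z)-k+1\quad\mbox{for }z\in A\setminus\{x\}.
\end{aligned}
\end{equation}

Part (a) of the next lemma is the lemma behind Mader's theorem on cycles of critical edges \cite{M72}, and part (b) is a variant of the same uncrossing argument. We include both proofs.

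\begin{lemma}\label{uncross}
Let $(A,B)$ and $(A',B')$ be splits for distinct edges $xy$ and $x'y'$, where $x\in A$ and $x'\in A'$.
\begin{enumerate}
\item[{\rm(a)}] If $x'=x$ and $\deg_R(x)\geq k+1$, then $B\cap B'=\emptyset$ and $|B'|<|A|$.
\item[{\rm(b)}] If $x'\in A\setminus\{x\}$ and $|A|\leq|B'|$, then $((A\cap A')\setminus\{x\},\,B\cup B')$ is a split for $x'y'$.
\end{enumerate}
\end{lemma}

\pf
Put $p=|A\cap A'|+|B\cup B'|$ and $q=|A\cup A'|+|B\cap B'|$, so that $p+q=2d+2$.

(a) Suppose first that $A\cap A'=\{x\}$. The vertex $x$ has at most $d-2$ non-neighbors and only two neighbors in $B\cup B'$, so $p\leq d+1$. Otherwise, (\ref{mixed}) applied to $(A\cap A')\setminus\{x\}$ and $B\cup B'$ again gives $p\leq d+1$. Thus $q\geq d+1$. Since $y\notin B'$ and $y'\notin B$, no edge joins $A\cup A'$ to $B\cap B'$. By (\ref{mixed}), $B\cap B'=\emptyset$. Now $|A|+|A'|\geq q+1\geq d+2$, which means $|A|>|B'|$.

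(b) If $B\cap B'=\emptyset$, then $|B\cup B'|\geq|B|+|A|=d+1$. As $y'$ is the only neighbor of $x'$ in $B\cup B'$, this would give $\deg_R(x')\leq k-1$. So $B\cap B'\neq\emptyset$. Since $y'\notin B$, the only edge that can join $A\cup A'$ to $B\cap B'$ is $xy$, and it cannot do so when $x\in A'$. By (\ref{mixed}), $q\leq d+1$, and $q\leq d$ when $x\in A'$. Hence the two sets in the statement have at least $d+1$ vertices in total. The only edge between them is $x'y'$, so by (\ref{mixed}) the total is exactly $d+1$.
\qed

For each critical edge $e$, fix a split $(A_e,B_e)$ for $e$ with $|A_e|$ as small as possible. Then $|A_e|\leq|B_e|$. The end of $e$ in $A_e$ is the {\it head} of $e$.

\begin{lemma}\label{head}
Let $e$ and $e'$ be distinct critical edges with $|A_e|\leq|A_{e'}|$, and suppose that the head of $e$ has degree at least $k+1$. Then $e'$ has no end in $A_e$. In particular, a vertex of degree at least $k+1$ is the head of at most one edge.
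\end{lemma}

\pf
If $e'$ had an end in $A_e$, one of the two parts of Lemma \ref{uncross} would give a split for $e'$ with a side smaller than $A_e$. This contradicts the choice of $A_{e'}$.
\qed

\begin{lemma}\label{star}
Suppose that every vertex outside a set $T$ has degree at least $k+2$, and that $\deg_R(u)\geq\max\{k+1,\,0.49n\}$. Then at most $0.17n+|T|$ edges at $u$ are critical.
\end{lemma}

\pf
For each critical edge at $u$, take the side not containing $u$ in a split for it. These sides are pairwise disjoint by Lemma \ref{uncross}(a), so at most $|T|$ of them meet $T$. By (\ref{inner}), each of the others has at least four vertices, and so contains three non-neighbors of $u$. There are at most $0.51n$ such non-neighbors.
\qed

Following \cite{H}, an {\it edge-pair} is a set of two independent edges. We need the bipartite case of Theorem 2.2 of that paper, where it is derived from a result of Caro.

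\begin{theorem}{\rm (Hasunuma \cite{H})}\label{pairs}
If $M$ is the edge set of a bipartite graph, then $M$ contains $\min\{\lfloor|M|/2\rfloor,\ |M|-\Delta(M)\}$ edge-disjoint edge-pairs.
\end{theorem}

\section{Connectivity Preserving Switchings}

Fix an integer $m\geq5$ and put $\eps=1/m$. In this section $\Gamma$ is a $k$-connected graph with $\delta(\Gamma)\geq k+2$, whose order $n$ is large in terms of $m$. As before, $d=n-k$.

A vertex $u$ {\it distinguishes} a pair $\{x,z\}$ if it lies in exactly one of $N_\Gamma[x]$ and $N_\Gamma[z]$. A pair is {\it close} if at most $3m$ vertices distinguish it. A vertex is {\it exceptional} if it distinguishes at least $\eps n$ pairwise disjoint close pairs, and {\it ordinary} otherwise.

The following proof adapts the entropy argument that is familiar from the edge-isoperimetric inequality for the cube and from lower bounds for two-query locally decodable codes (see \cite{GKST}).

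\begin{lemma}\label{entropy}
There are at most $5m^2\log_2n$ exceptional vertices.
\end{lemma}

\pf
For each exceptional $u$, fix at least $\eps n$ disjoint close pairs distinguished by $u$. Choose a vertex $x$ uniformly at random, and let $Y_u$ be the indicator of $u\in N_\Gamma[x]$. For a set $T$ of exceptional vertices and $u\in T$, let $a_u(T)$ be the number of pairs fixed for $u$ that no vertex of $T\setminus\{u\}$ distinguishes.

Partition the vertices according to the value of $(Y_w)_{w\in T\setminus\{u\}}$. Each pair counted by $a_u(T)$ lies in one class, and $Y_u$ takes both values on it. The binary entropy function is at least $2\min\{p,1-p\}$ at $p$. Therefore the conditional entropy of $Y_u$ given $(Y_w)_{w\in T\setminus\{u\}}$ is at least $2a_u(T)/n$. By the chain rule,
$$\log_2n\geq\mathbb H\bigl((Y_u)_{u\in T}\bigr)\geq\sum_{u\in T}\frac{2a_u(T)}{n}.$$
Now put each exceptional vertex in $T$ independently with probability $\frac1{3m}$. A pair fixed for $u$ contributes to the sum with probability at least $\frac1{3m}(1-\frac1{3m})^{3m-1}\geq\frac1{9m}$. If there are $N$ exceptional vertices, taking expectations gives $\log_2n\geq 2\eps N/(9m)$.
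\qed

For the rest of the section, let $F$ be removable in $\Gamma$ with $\Delta(F)\leq2$, and put $R=\Gamma-F$. A vertex $x\in N_R(u)$ is {\it blocked at $u$} if $ux$ has a split in $R$ whose side containing $x$ has at least two vertices. We use the following observation twice. If $\Delta(F')\leq2$, then $\delta(\Gamma-F')\geq k$, so a split that is not crossed in $\Gamma-F'$ has at least two vertices on each side.

\begin{lemma}\label{rotate}
Let $u$ be ordinary with $\deg_F(u)\leq1$. Then at most $3\eps n$ vertices are blocked at $u$. If $x\in N_R(u)$ is not blocked at $u$, then every $F'\subseteq F\cup\{ux\}$ with $\Delta(F')\leq2$ is removable in $\Gamma$.
\end{lemma}

\pf
The second statement follows from the observation. For the first, choose for each blocked $x$ a side $B_x\ni x$ as in the definition. Since $\deg_R(u)\geq k+1$, these sides are pairwise disjoint by Lemma \ref{uncross}(a). At most $\eps n$ of them have more than $m$ vertices, and at most one meets $N_F(u)$.

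In each remaining side, pick $z\in B_x\setminus\{x\}$. The sets $N_R[x]$ and $N_R[z]$ have at least $k+1$ elements each, and by (\ref{nbhd}) their union has at most $k+m$. Restoring $F$ adds at most four vertices to their symmetric difference, so $\{x,z\}$ is close. Moreover, $u$ distinguishes $\{x,z\}$. As $u$ is ordinary, fewer than $\eps n$ sides remain.
\qed

\begin{lemma}\label{switch}
Let $u$ and $v$ be distinct ordinary vertices of degree at most one in $F$. Let $\mathcal P$ be a set of ordered pairs $(x,y)$ with $xy\in F$ and $x,y\notin\{u,v\}$, no two of which agree in either coordinate. Suppose that for every $(x,y)\in\mathcal P$,
\begin{itemize}
\item $x\in N_R(u)$ is not blocked at $u$, and $y\in N_R(v)$ is not blocked at $v$;
\item $F'=(F\setminus\{xy\})\cup\{ux,vy\}$ is not removable in $\Gamma$.
\end{itemize}
Then $|\mathcal P|\leq18\eps n$.
\end{lemma}

\pf
For each $(x,y)\in\mathcal P$, choose a split $(A,B)$ not crossed in $\Gamma-F'$. Both sides have at least two vertices, and neither $x$ nor $y$ is blocked. Hence the edges of $R$ crossing the split are exactly $ux$ and $vy$. Since $xy$ does not cross it, we may assume that $u,v\in A$ and $x,y\in B$. Thus $x\in N_R(u)\setminus N_R[v]$ and $y\in N_R(v)\setminus N_R[u]$. In particular, the pairs in $\mathcal P$ are pairwise disjoint.

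\medskip
\noindent Case 1: $|A|\leq m$.

Both $N_R[u]$ and $N_R[v]$ lie in $(V(R)\setminus B)\cup\{x,y\}$, which has at most $m+k+1$ vertices. Hence $|N_R[u]\setminus N_R[v]|\leq m$, and at most $m$ pairs belong to this case.

\medskip
\noindent Case 2: $|B|\leq m$.

In the same way, the symmetric difference of $N_R[x]$ and $N_R[y]$ has at most $2m$ vertices, so $\{x,y\}$ is close. It is distinguished by $u$ unless $uy\in F$. At most $\eps n+1$ pairs belong to this case.

\medskip
\noindent Case 3: $|A|,|B|>m$.

Say that $(x,y)$ {\it covers} every $(z,z')\in(A\setminus\{u,v\})\times B$. It covers at least $|A||B|/2\geq md/4$ ordered pairs, each of them nonadjacent in $R$ and disjoint from $\{u,v\}$.

For each such $(z,z')$, fix $k$ internally disjoint paths from $z$ to $z'$ in $R$. They use at most four edges incident with $u$ or $v$. If $(x,y)$ covers $(z,z')$, then one of the paths avoids the $k-1$ vertices outside $A\cup B$, and so uses $ux$ or $vy$. Hence $(z,z')$ is covered at most four times. Since $R$ has fewer than $nd$ ordered nonadjacent pairs, at most $4nd/(md/4)=16\eps n$ pairs belong to this case.

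\medskip
Altogether, $|\mathcal P|\leq m+1+17\eps n\leq18\eps n$.
\qed

\section{Proof of Theorem \ref{main}}

Put $\alpha=10^{-5}$ and $\gamma=(\alpha/20)^2$. Choose $m$ so that $\eps=1/m$ is sufficiently small in terms of $\gamma$, and then choose $C$ sufficiently large in terms of $m$. Let $G$ be a Dirac graph with vertex set $V$ and order $n\geq C\ell$. Then $\ell\leq\eps n$, and $n$ is large. Put $k=\min\{\kappa(G),\delta(G)-2\ell\}$, so that $G$ is $k$-connected and $\delta(G)\geq k+2\ell$. It suffices to find $\ell$ edge-disjoint Hamiltonian cycles with removable union.

We use the standard division of Dirac graphs into three types (see, for example, \cite{KLS}). Consider the sets $S\subseteq V$ with $\bigl||S|-\frac n2\bigr|\leq\gamma n$. We say that $G$ has {\it Type 2} if one of them satisfies $e_G(S,V\setminus S)\leq\gamma n^2$. Failing this, $G$ has {\it Type 3} if one of them satisfies $e_G(S)\leq\gamma n^2$. Otherwise $G$ has {\it Type 1}.

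We compare $G$ with a graph $K$ on $V$. In Type 1, $K$ is complete, and we put $Z_0=\emptyset$. In the other types, $K$ depends on a partition $V=V_1\cup V_2$. It is the union of the complete graphs on $V_1$ and $V_2$ in Type 2, and the complete bipartite graph between them in Type 3.

\claim{1}
In Types 2 and 3, we have $\delta(G)\leq(\frac12+2\alpha)n$, and there are a partition and a set $Z_0$ with $|Z_0|\leq\alpha n$ such that:
\begin{enumerate}
\item[(P1)] $\bigl||V_i|-\frac n2\bigr|\leq\alpha n$ for $i=1,2$;
\item[(P2)] $|N_G(v)\cap N_K(v)|\geq0.24n$ for all $v$, and $|N_K(v)\setminus N_G(v)|\leq\alpha n$ for $v\notin Z_0$;
\item[(P3)] in Type 3, there is a part $V_i$ in which each vertex of $V_i\setminus Z_0$ has at most $\alpha n$ neighbors.
\end{enumerate}

\pfclaim{1}
Start from the partition $(S,V\setminus S)$ and put $\beta=\sqrt\gamma=\alpha/20$. In Type 2, let $Z_0$ consist of the vertices with more than $\beta n$ neighbors in the other part. Then $|Z_0|\leq2\beta n$.

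In Type 3, let $Z_0$ consist of the vertices of $S$ with more than $\beta n$ neighbors in $S$, and the vertices outside $S$ with more than $\beta n$ non-neighbors in $S$. Since $\delta(G)\geq\frac n2$, at most $3\gamma n^2$ pairs between $S$ and $V\setminus S$ are non-edges. Thus $|Z_0|\leq5\beta n$.

In both types, a vertex outside $Z_0$ is adjacent to all but $2\beta n$ of its neighbors in $K$, and a vertex of $S\setminus Z_0$ has degree at most $(\frac12+2\beta)n$. Each $v\in Z_0$ has at least $\frac n4$ neighbors in one of the parts. Put $v$ in that part in Type 2, and in the opposite part in Type 3. At most $5\beta n$ vertices move, and the claim follows.
$\Box$

\bigskip
In Types 2 and 3, it follows that every split $(A,B)$ satisfies
\begin{equation}\label{big}
|A|+|B|\geq(\tfrac12-2\alpha)n\quad\mbox{and}\quad\max\{|A|,|B|\}\geq0.24n.
\end{equation}
In these types, a Hamiltonian cycle may be forced to use edges outside $K$. Claims 2--4 reserve such edges for all $\ell$ cycles.

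In Type 2, let $X$ be the set of edges of $G$ between $V_1$ and $V_2$. Call a vertex {\it heavy} if $\deg_X(v)\geq\frac n5$.

\claim{2}
Let $G$ have Type 2, and let $W$ be a set of at most one vertex that contains all heavy vertices. Let $M\subseteq X$ be removable, with no edge at a heavy vertex, and suppose that exactly $j$ edges of $M$ avoid $W$. Assume that $j\leq2\ell-1$ if $W=\emptyset$, and that $j\leq\ell-1$ otherwise. Then $M\cup\{e\}$ is removable for some $e\in X\setminus M$ avoiding $W$.

\pfclaim{2}
Put $R=G-M$ and $U_i=V_i\setminus W$, and let $D$ be the set of edges of $R$ between $U_1$ and $U_2$. Suppose that all edges of $D$ are critical in $R$. In this proof, a head is the head of an edge of $D$. Each $v\notin W$ has $\deg_M(v)\leq j+|W|\leq2\ell-1$, and so $\deg_R(v)\geq k+1$.

We first show that for $e\in D$, the non-heavy vertices of $A_e$ lie in one part. A non-heavy vertex has more than $0.3n$ neighbors in its own part. So if $A_e$ had such a vertex in each part, then $|B_e\cap V_i|\leq0.21n$ for $i=1,2$. By (\ref{big}), $B_e$ would contain a vertex outside $Z_0$ in each part, and (P2) would give $|A_e|\leq2\alpha n+2$. Then $|A_e|+|B_e|<0.43n$, contrary to (\ref{big}).

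Consequently, if the head of $e$ lies in $U_i$, then $A_e\subseteq U_i\cup W$. Moreover,
\begin{equation}\label{theta}
|N_M(z)\cap W|+|A_e\cap W|\leq|W|\quad\mbox{for all }z\in A_e\setminus W.
\end{equation}
Indeed, if $w\in W$ and $zw\in M$, then $w$ is a non-heavy vertex of the other part, so $w\notin A_e$.

Next we prove the following.
\begin{quote}
$(\ast)$ If every vertex of $U_i$ has a neighbor in $U_{3-i}$ in $G$, then $U_i$ contains no head.
\end{quote}
Suppose otherwise. Among the edges of $D$ with head in $U_i$, choose $e$ with $A=A_e$ smallest, and let $x$ be its head. By Lemma \ref{head}, $x$ is the only head in $A$. Put $\theta=|A\cap W|$, and let $p$ be the number of vertices of $A\setminus W$ incident with no edge of $D$.

For each of the other $|A|-1-\theta-p$ vertices $x'\in A\setminus(W\cup\{x\})$, choose an edge $x'y'\in D$. Its head is $y'$, so the vertices $y'$ are distinct. None of them is adjacent to $x$ in $R$. For otherwise $xy'$ would be an edge of $D$, different from $e$ because $y'\notin B_e$, and $y'$ would be the head of both $xy'$ and $x'y'$. Now (\ref{nbhd}) gives
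$$|A|+k\geq(\deg_R(x)+1)+(|A|-1-\theta-p),$$
and hence $p+\theta+\deg_M(x)\geq2\ell$. On the other hand, each of the $p$ vertices is incident with an edge of $M$ avoiding $W$, and every such edge has just one end in $U_i$. Together with (\ref{theta}), this gives $p+\theta+\deg_M(x)\leq j+|W|\leq2\ell-1$. This contradiction proves $(\ast)$.

Assume that $|U_1|\leq|U_2|$. In $G$, every vertex of $U_1$ has at least
$$t=\lceil n/2\rceil+1-|U_1|-|W|\geq1$$
neighbors in $U_2$. By $(\ast)$, all heads lie in $U_2$. So each vertex of $U_2$ is incident with at most one edge of $D$, and
$$t|U_1|-j\leq|D|\leq|U_2|.$$
By (P1), this forces $t=1$, whence $|U_2|\leq|U_1|+|W|$. Also $D\neq\emptyset$. If $W=\emptyset$, then $|U_1|=|U_2|$, so $(\ast)$ applies to $U_2$ as well, which is a contradiction.

Let $|W|=1$. At most $|U_2|-|D|\leq j+1\leq\ell$ vertices of $U_2$ are incident with no edge of $D$. Choose $e\in D$ with $A=A_e$ smallest, let $x$ be its head, and put $\theta=|A\cap W|$. By (\ref{theta}), every vertex of $A\setminus W$ has degree at least $k+2\ell-j-1+\theta$ in $R$. By (\ref{inner}), $x$ has more than $\theta$ neighbors in $A$, so there is a vertex $z\in A\setminus(W\cup\{x\})$. Applying (\ref{inner}) to $z$, we get
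$$|A\setminus(W\cup\{x\})|\geq2\ell-j\geq\ell+1.$$
These vertices lie in $U_2$, and by Lemma \ref{head} none is incident with an edge of $D$. This is a contradiction.
$\Box$

\claim{3}
In Type 2, there are edge-disjoint edge-pairs $Q_1,\ldots,Q_\ell\subseteq X$ whose union is removable.

\pfclaim{3}
By Theorem \ref{pairs}, it is enough to find a removable $M\subseteq X$ with $|M|\geq2\ell$ and $|M|-\Delta(M)\geq\ell$.

Suppose that $M$ is removable, $|M|<2\ell$, and $w$ is heavy. Apply Lemma \ref{star} to $G-M$ with $T=V(M)$. It shows that at least $0.02n$ edges of $X\setminus M$ at $w$ are not critical. So we can add to $M$ an edge of $X$ at $w$ whose other end avoids $V(M)$ and any one prescribed vertex.

If there are two heavy vertices, we add $\ell$ edges at each of them in this way, with all other ends distinct from each other and from these two vertices. If there is exactly one heavy vertex $w$, we first take $\ell$ edges avoiding $w$ by Claim 2 and then add $\ell$ edges at $w$. In both cases $|M|=2\ell$ and $\Delta(M)\leq\ell$.

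If no vertex is heavy, Claim 2 with $W=\emptyset$ gives a removable set of $2\ell$ edges. We are done unless some vertex $w$ is incident with more than $\ell$ of them. In that event, keep $\ell+1$ edges at $w$ and the at most $\ell-1$ edges avoiding $w$. Apply Claim 2 with $W=\{w\}$ until $\ell$ edges avoid $w$. Then $|M|=2\ell+1$ and $\Delta(M)=\ell+1$.
$\Box$

\claim{4}
Let $G$ have Type 3, with $r=|V_2|-|V_1|\geq0$. There are edge-disjoint linear forests $Q_1,\ldots,Q_\ell$ in $\langle V_2\rangle_G$, each with exactly $r$ edges, whose union is removable.

\pfclaim{4}
Put $c=\frac1{200}$, and call a vertex of $V_2$ {\it rich} if it has at least $cn$ neighbors in $V_2$. Let $W$ be a largest set of at most $r/2$ rich vertices. Note that $r\leq2\alpha n$. Put
$$I=V_1\cup W,\qquad J=V_2\setminus W,\qquad s=|J|-|I|=r-2|W|.$$
Every vertex of $I$ has at least $(c-\alpha)n$ neighbors in $J$. If $s\geq2$, no vertex of $J$ is rich. Since $|I|=\frac{n-s}{2}$,
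\begin{equation}\label{Jdeg}
|N_G(v)\cap J|\geq\tfrac s2+|I\setminus N_G(v)|\quad\mbox{for }v\in J.
\end{equation}

We build the forests one edge at a time, keeping their union $M$ removable, and write $R=G-M$. While $Q_i$ is being extended, each vertex $v$ satisfies $\deg_R(v)\geq k+2-\deg_{Q_i}(v)$.

In the first stage, every $Q_i$ receives $s$ edges inside $J$. Suppose that $|Q_i|<s$, so that $|M|<\ell s$. All edges of $G$ between $I$ and $J$ are still in $R$.

\medskip
\noindent Case 1: $s\leq2$.

Here $\delta(R)\geq k+1$, and any non-critical edge of $\langle J\rangle_R$ can be added to $Q_i$. By (\ref{Jdeg}), $\langle J\rangle_R$ has edges. Suppose that they are all critical. Choose one of them, $e$, with $A_e$ smallest, and let $x$ be its head.

By Lemma \ref{head}, $e$ is the only edge of $\langle J\rangle_R$ that meets $A_e$. Hence (\ref{Jdeg}) gives $A_e\cap J\subseteq V(M)\cup\{x\}$, so $|A_e\cap J|\leq4\ell$. Also, $x$ has at most $2\ell$ neighbors in $J$ in $G$, so (\ref{Jdeg}) gives $|B_e\cap I|\leq2\ell$.

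By (\ref{inner}), $x$ has a neighbor in $A_e$, and this neighbor must lie in $I$. Its neighbors in $J$ avoid $B_e$, so $|B_e|\leq(\frac12+2\alpha-c)n+2\ell$. By (\ref{big}), $|A_e|\geq(c-5\alpha)n$. Thus $A_e$ contains a vertex of $V_1\setminus Z_0$. Now (P2) gives $|B_e|\leq\alpha n+2\ell$, contrary to (\ref{big}).

\medskip
\noindent Case 2: $s\geq3$.

In this case we keep $Q_i$ a matching. Let $D$ be the edge set of $\langle J\setminus V(Q_i)\rangle_R$, and suppose that all its edges are critical. Their heads are distinct by Lemma \ref{head}, so $|D|\leq|J|$. No vertex of $J$ is rich and $|J|\geq\frac n2$, so
\begin{equation}\label{Dsize}
|D|\geq e_G(J)-\ell s-2scn\geq e_G(J)-\tfrac{s}{40}|J|.
\end{equation}
If $s\geq5$, then (\ref{Jdeg}) gives $e_G(J)\geq\frac s4|J|$, and so $|D|>|J|$, a contradiction.

Let $s\in\{3,4\}$. Then $\delta(\langle J\rangle_G)\geq2$, and (\ref{Dsize}) gives $|D|\geq0.45n$. We show that at least $0.23n$ vertices have degree at least $3$ in $\langle J\rangle_G$. If $B_e\subseteq J$ for some $e\in D$, this follows from (\ref{inner}) and (\ref{big}) applied to $B_e$. Otherwise the head of every edge of $D$ has a non-neighbor in $I$, and it follows from (\ref{Jdeg}). Therefore $e_G(J)\geq|J|+0.11n$, and (\ref{Dsize}) again gives $|D|>|J|$.

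\medskip
The first stage can thus be completed for all $i$. In the second stage, for each $i$ and each $w\in W$ in turn, we add two edges inside $V_2$ to $Q_i$, one at a time. This brings $|Q_i|$ to $s+2|W|=r$.

Call a vertex {\it fresh} if it lies outside $Z_0\cup W\cup V(Q_i)$. At most $6\alpha n$ vertices are not fresh. Each new edge will join $w$ to a fresh vertex or join two fresh vertices. So $Q_i$ remains a linear forest, and $\deg_{Q_i}(w)\leq1$ before each of the two steps for $w$.

In $R$, the vertex $w$ has at least $cn/2$ fresh neighbors in $V_2$. If the edge to one of them is not critical, we add it. Otherwise, take a split for each of these edges. The sides not containing $w$ are pairwise disjoint by Lemma \ref{uncross}(a). At most $cn/4$ of them have more than $4/c$ vertices, so one of them, $B$, has at most $4/c$ vertices, all of them fresh.

By (\ref{nbhd}), the closed neighborhoods in $G$ of two vertices of $B$ differ in at most $8/c+4\ell$ vertices. By (P2) and (P3), those of two vertices outside $Z_0$ in different parts differ in more than $n/3$ vertices. As $B$ meets $V_2$, we get $B\subseteq V_2$. By (\ref{inner}), $e_R(B)\geq(3|B|-1)/2>|B|$. By Lemma \ref{head}, some edge of $\langle B\rangle_R$ is not critical, and we add it.
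$\Box$

\bigskip
Let $Q_1,\ldots,Q_\ell$ be given by Claim 3 or Claim 4, and let them be empty in Type 1. We replace them by Hamiltonian cycles one after another. Suppose that $H_1,\ldots,H_{h-1},Q_h,\ldots,Q_\ell$ are edge-disjoint and have removable union. Put
$$\Gamma=G-\bigcup_{i<h}E(H_i)-\bigcup_{i>h}Q_i.$$
Each degree has dropped by at most $2\ell-2$. Hence $\delta(\Gamma)\geq k+2$ and $\delta(\Gamma)\geq(\frac12-2\eps)n$, and $Q_h$ is removable in $\Gamma$. It remains to find a Hamiltonian cycle $H_h$ of $\Gamma$ that is removable in $\Gamma$.

Let $Z$ consist of $Z_0$ and the exceptional vertices of $\Gamma$. For a linear forest $Q$, an {\it arrangement} is a cyclic ordering of $V$ in which the ends of each edge of $Q$ are consecutive and every other consecutive pair is an edge of $K$. These other pairs need not be edges of $\Gamma$.

\claim{5}
There is a linear forest $Q\supseteq Q_h$, removable in $\Gamma$, that has an arrangement and in which every vertex of $Z$ has degree two. Moreover, $|Q|\leq8\alpha n$, and $|Q|\leq\eps n$ in Type 1.

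\pfclaim{5}
Start with $Q=Q_h$. While some $z\in Z$ has $\deg_Q(z)\leq1$, add an edge of $E(\Gamma)\cap E(K)$ from $z$ to a vertex outside $Z\cup V(Q)$ that is not critical in $\Gamma-Q$. By Lemma \ref{entropy}, $|Z|\leq|Z_0|+5m^2\log_2n$. So $|V(Q)|\leq|V(Q_h)|+3|Z|\leq8\alpha n$ throughout, and $|Q|\leq\eps n$ in Type 1. There are at least $0.23n$ edges of $E(\Gamma)\cap E(K)$ at $z$. By Lemma \ref{star} with $T=V(Q)$, a suitable edge always exists.

Regard the vertices outside $V(Q)$ as trivial paths of $Q$. In Type 1, list the paths in any order. In Type 2, the two edges of $Q_h$ lie on different paths, each with one end in each part. Insert the remaining paths of $V_i$ between the two ends in $V_i$, for $i=1,2$.

In Type 3, contracting the $r$ edges of $Q_h$ makes the two parts equal in size and makes every path alternate between them. So there are as many paths with both ends in $V_1$ as with both ends in $V_2$. List these alternately, and then list the other paths, each starting in the part opposite to the end of the previous one.
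$\Box$

\bigskip
A {\it configuration} $(\sigma,F)$ consists of an arrangement $\sigma$ and a set $F$ of consecutive pairs of $\sigma$ such that $Q\subseteq F\subseteq E(\Gamma)$ and $F$ is removable in $\Gamma$. Configurations exist by Claim 5. Call one {\it optimal} if $|F|$ is maximum. If this maximum is $n$, then $F$ is the required cycle. Suppose that it is less than $n$.

Take any optimal $(\sigma,F)$, and write $\sigma=(v_1,\ldots,v_n)$ with $v_nv_1\notin F$. Then $v_1,v_n\notin Z$. Let $\sigma_i$ be the ordering obtained by the rotation of P\'osa \cite{P}, that is,
$$\sigma_i=(v_i,v_{i-1},\ldots,v_1,v_{i+1},\ldots,v_n).$$
Call $i\in\{2,\ldots,n-2\}$ {\it closing} if $v_1v_{i+1},\,v_iv_n\in E(\Gamma)\cap E(K)$ and $v_iv_{i+1}\notin Q$. In that case $\sigma_i$ is an arrangement.

\claim{6}
At most $24\eps n$ indices are closing.

\pfclaim{6}
By Lemma \ref{rotate}, there are at most $6\eps n$ indices $i$ for which $v_{i+1}$ is blocked at $v_1$ or $v_i$ is blocked at $v_n$. Let $i$ be any other closing index. If $v_iv_{i+1}\notin F$, then $(\sigma_i,F\cup\{v_1v_{i+1}\})$ is a larger configuration, again by Lemma \ref{rotate}. So $v_iv_{i+1}\in F$. By optimality, $(F\setminus\{v_iv_{i+1}\})\cup\{v_1v_{i+1},v_iv_n\}$ is not removable. Lemma \ref{switch}, applied to the pairs $(v_{i+1},v_i)$, shows that there are at most $18\eps n$ such indices.
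$\Box$

\bigskip
The next claim is the final contradiction.

\claim{7}
$G$ has none of the three types.

\pfclaim{7}
Suppose that $G$ has Type 2 or 3. Note that $v_nv_1\in E(K)$. Let $2\leq i\leq n-2$, let $v_i$ lie in the same part as $v_1$, and let $v_iv_{i+1}\notin Q$. Then $v_1v_{i+1}$ and $v_iv_n$ are edges of $K$. There are at least $(\frac12-9\alpha)n-3$ such indices, and by (P2) all but $2(\alpha n+2\ell)$ of them are closing. This contradicts Claim 6.

Suppose that $G$ has Type 1. The constants in the $O$-notation below are absolute. Since $|Q|\leq\eps n$, Claim 6 gives the following for every optimal configuration written as above.
\begin{quote}
$(\ast\ast)$ At most $26\eps n$ neighbors of $v_1$ in $\Gamma$ have their predecessor in $N_\Gamma(v_n)$.
\end{quote}
Fix one such configuration and identify $v_i$ with $i$. Put $S=V\setminus N_\Gamma(n)$, so that $|S|\leq(\frac12+2\eps)n$. Let $Y$ be the set of $i\in S\cap\{2,\ldots,n-2\}$ such that $i+1$ is a neighbor of $1$ not blocked at $1$, and $\{i,i+1\}\notin Q$. By $(\ast\ast)$ and Lemma \ref{rotate}, $|Y|\geq\frac n2-O(\eps n)$. Hence $|S|=\frac n2+O(\eps n)$ and $|S\setminus Y|=O(\eps n)$.

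Let $i\in Y$. Add $\{1,i+1\}$ to $F$, and delete $\{i,i+1\}$ if it is present. By Lemma \ref{rotate}, the new set forms an optimal configuration with $\sigma_i$, and it does not contain $\{n,i\}$. Applying $(\ast\ast)$ to this configuration, we see that all but $O(\eps n)$ neighbors of $i$ lie in
$$T_i=\{j<i\ |\ j+1\in S\}\cup\{j>i\ |\ j-1\in S\}.$$
Since $|T_i|\leq|S|+1$ and $\deg_\Gamma(i)\geq(\frac12-2\eps)n$, we obtain
\begin{equation}\label{Ti}
|N_\Gamma(i)\,\triangle\,T_i|=O(\eps n)\quad\mbox{for all }i\in Y.
\end{equation}
Define $T_i$ by the same formula for all $i\in S$. Call $\{i,j\}\subseteq S$ {\it asymmetric} if exactly one of $j\in T_i$ and $i\in T_j$ holds. Adjacency is symmetric, so (\ref{Ti}) shows that there are $O(\eps n^2)$ asymmetric pairs.

Let $S$ consist of $\rho$ maximal intervals of integers. Then there are $\tau=|S|-\rho$ integers $a$ with $a,a+1\in S$. Consider such an $a$ and one of the $\rho-1$ intervals not containing it. If the interval precedes $a$, then its last element and $a+1$ form an asymmetric pair. If it follows $a$, then $a$ and its first element form one. All these pairs are distinct, so $\tau(\rho-1)=O(\eps n^2)$. As $\tau+\rho=|S|$, one of $\tau$ and $\rho$ is $O(\eps n)$.

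We have $|T_i\cap S|\leq2\tau$ and $|T_i\setminus S|\leq2\rho$. By (\ref{Ti}), one of $e_\Gamma(S)$ and $e_\Gamma(S,V\setminus S)$ is therefore $O(\eps n^2)$. The same holds in $G$, which has at most $\ell n\leq\eps n^2$ further edges. Since $\eps$ is small in terms of $\gamma$, the graph $G$ has Type 2 or 3, a contradiction.
$\Box$

\bigskip
Hence $H_h$ exists for each $h=1,\ldots,\ell$, and Theorem \ref{main} follows.
\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{explicit}}

\noindent{\bf Proof of Corollary \ref{cor}:}
A Dirac graph of order $n\geq2k+4\ell-1$ has minimum degree at least $k+2\ell$. So the upper bound follows from Theorem \ref{main}. For the lower bound, $K_{k+2\ell-1,\,k+2\ell-1}$ is a $k$-connected Dirac graph of order $2k+4\ell-2$. Deleting $\ell$ edge-disjoint Hamiltonian cycles from it leaves a $(k-1)$-regular graph.
\qed

For Theorem \ref{explicit}, we follow Hasunuma \cite{H} in protecting $k$ disjoint paths between two dense pieces. We then select the cycles from those of Theorem \ref{NW} instead of constructing them.

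\bigskip
\noindent{\bf Proof of Theorem \ref{explicit}:}
Let $G$ be a $k$-connected Dirac graph of order $n\geq45(2k+\ell)$. By Theorem \ref{NW}, it has $2k+\ell$ edge-disjoint Hamiltonian cycles. Delete any $\ell$ of them. We may assume that some split $(A,B)$ is no longer crossed. Then each vertex of $A\cup B$ has at least $\frac n2-2\ell-k+1$ neighbors in its own side in $G$. Hence $k<|A|,|B|\leq\frac n2+2\ell$.

By Menger's theorem, $G$ has $k$ vertex-disjoint paths from $A$ to $B$ whose internal vertices lie outside $A\cup B$. Together they have at most $2k-1$ edges, so $\ell$ of our cycles avoid all these edges. Let $G'$ be obtained from $G$ by deleting those $\ell$ cycles.

The graphs $\langle A\rangle_{G'}$ and $\langle B\rangle_{G'}$ have minimum degree at least $\frac n2-4\ell-k+1\geq\frac12(\frac n2+2\ell+k)$. In each of them, any two vertices therefore have $k$ common neighbors, so both are $k$-connected. They are joined in $G'$ by $k$ disjoint paths, and every other vertex has at least $\frac n2-2\ell-k\geq k$ neighbors in $A\cup B$. Thus $G'$ remains connected after the deletion of any $k-1$ vertices.
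\qed

\section{Concluding Remarks}

Corollary \ref{cor} gives $f(k,1)=2k+3$ for large $k$. The value $7$ reported in \cite{H} for graphs of connectivity two agrees with this formula. It is natural to ask whether $f(k,1)=2k+3$ for every $k\geq2$. Our proof requires $n$ to be large and does not decide this.

The condition $n\geq C\ell$ in Theorem \ref{main} is best possible apart from the value of $C$, because a Dirac graph need not have more than about $n/8$ edge-disjoint Hamiltonian cycles. We do not know whether, for large $n$, the conclusion of Theorem \ref{main} holds throughout the range $\ell\leq\frac{n-2}{8}$ of \cite{CKLOT}.

\end{document}
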